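# Phases of Twisted Class S Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the S-duality orbits of the charge lattices of line operators in class S theories with regular punctures, for every ADE type, every genus and every $\mathbb Z_2$ outer-automorphism twist. When twisted punctures are present, the invariants include binary self-orthogonal codes. For the orthosymplectic necklace quiver with $2r$ nodes, the number of orbits is two or three times the number of inequivalent self-dual codes of length $2r$.

## 1 Introduction

The subject of this note is the action of S-duality on the spectra of line operators of twisted class S theories. We begin with a Lagrangian family, the elliptic models with real gauge groups, and then pass to the six-dimensional construction. There we compute how the mapping class group acts on the charges and find a complete set of invariants for its orbits.

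A gauge algebra does not fix a theory: one must also choose a maximal set of mutually local line charges [1, 2]. Following [3], we call this choice a *phase*. In $\mathcal N=4$ super Yang–Mills theory with algebra $A_{N-1}$, the phases form one $SL(2,\mathbb Z)$ orbit for each square dividing $N$ [2, 4]. Amariti, Orlando and Reffert showed that the $SU(N)$ necklace quivers have the same phases and orbits, whatever the number of nodes [3]. They left open both class S theories with general punctures and theories with real gauge groups.

The charges of class S theories [5] are now well understood. Closed surfaces were treated in [6, 7], and the second reference raises the question of orbits at higher genus. Bhardwaj, Hübner and Schäfer-Nameki obtained the group of charges and its pairing for regular punctures and arbitrary twists [8]. Less is known about the duality action. It has been studied for untwisted $A_{p-1}$ theories with $p$ prime, where there is a single orbit [9, 10], for $\hat A$- and $\hat D$-shaped quivers [11], and for particular orientifold quivers with three phases [12]. We know of no general classification of the orbits in the presence of twists.

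Here we give one. Take a surface of genus $g$ with $2k$ twisted punctures and any number of untwisted ones. Let $W\subset\mathfrak S_{2k}$ be the group that permutes identical twisted punctures. Write $N=2^\nu N_o$ with $N_o$ odd, and set

$$d_h(N)=\prod_{p^\mu\,\|\,N}\binom{\lfloor \mu/2\rfloor+h}{h}.\tag{1.1}$$

Let $K_\nu(W)$ be the number of $W$-orbits of chains $C_1\subseteq\dots\subseteq C_{\lfloor\nu/2\rfloor}$ of self-orthogonal binary codes of length $2k$ containing the all-one word, where the last code must be self-dual if $\nu$ is even. Thus $K_0=K_1=1$, and $K_2(W)$ counts self-dual codes up to $W$. The numbers of S-duality orbits are as follows, with $\kappa$ given in (5.3).

| Centre | No twist | Closed twist lines only | $2k\ge2$ twisted punctures |
|---|---|---|---|
| $\mathbb Z_N$ ($A_{N-1}$, $D_{\rm odd}$, $E_6$, $E_7$) | $d_g(N)$ | $d_{g-1}(N_o)\,\kappa_{g-1}(\nu)$ | $d_{g+k-1}(N_o)\,d_g(2^\nu)\,K_\nu(W)$ |
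| $\mathbb Z_2\times\mathbb Z_2$ ($D_{\rm even}$) | classes of forms over $\mathbb F_2$ (section 4) | $2g^2$ | $\binom{g+2}{2}K_2(W)$ |

The upper left entry amounts to the classical symplectic elementary divisor theorem, and at $g=1$ it is the result of [3]. The last two columns are our main result. They show that the independence of the punctures found in [3] fails for twisted ones. At fixed algebra and genus, the number of orbits can grow like $2^{k^2/2}$, up to a factor $e^{O(k\log k)}$.

We take two physical inputs from the literature: the group of charges of [8], and the identification of S-duality with the mapping class group [5]. From these the classification is derived exactly. It does not cover irregular punctures or twists of $D_4$ by a subgroup containing triality.

Section 2 treats the field theory and section 3 the geometry. Section 4 contains the classification with twisted punctures, and section 5 the case of closed twist lines. We return to the necklace in section 6 and list open problems in section 7. Two facts about lattices are proved in the appendix.

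## 2 Global properties of orthosymplectic elliptic models

Consider the conformal necklace with gauge algebra

$$\bigoplus_{l=1}^r \mathfrak{so}(2n)_l\oplus\mathfrak{sp}(n-1)_l ,\qquad n\ge3,\tag{2.1}$$

and a bifundamental half-hypermultiplet on each of its $2r$ links. Let $Z$ be the group of centre charges of $\mathrm{Spin}(2n)$. It is $\mathbb Z_4$ for odd $n$ and $\mathbb Z_2\times\mathbb Z_2$ for even $n$.

Denote by $v_l$ the vector class of the $l$-th orthogonal node and by $f_l$ the fundamental class of the $l$-th symplectic node. The matter fields screen $v_l+f_l$ and $v_{l+1}+f_l$. This eliminates the $f_l$ and identifies all the $v_l$, so the electric charges form the group

$$D_e=Z^r/\langle v_l-v_{l+1}\rangle\simeq Z\times\mathbb Z_2^{\,r-1}.$$

The factors $\mathbb Z_2$ are generated by differences of spinor lines at neighbouring orthogonal nodes. The magnetic charges that are local with respect to the matter form the dual group. The full group of charges, or *defect group*, is therefore

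$$D\simeq Z^2\times\mathbb Z_2^{\,2r-2}.\tag{2.2}$$

A phase is a subgroup $L\subset D$ with $L=L^\perp$ for the Dirac pairing.

In the $SU(N)$ necklace the matter leaves one electric and one magnetic charge [3]. Here the spinor lines of different nodes remain distinct, and the number of phases grows with $r$. To decide which are dual we use the realization of (2.1) as the $D_n$ theory on a torus with $2r$ identical minimal twisted punctures [13].

## 3 Geometry

Let $\Sigma$ be a closed oriented surface of genus $g$, and $\Sigma^\circ$ the complement of the punctures. The twist is a homomorphism $\rho:\pi_1(\Sigma^\circ)\to\mathbb Z_2$ that is nontrivial around $2k$ punctures $P_1,\dots,P_{2k}$ and trivial around the others. It defines a double cover $\pi:\tilde\Sigma\to\Sigma$ with deck transformation $\sigma$.

The six-dimensional surface operators carry charges in the quotient $Z$ of the weight lattice by the root lattice. There are two cases.

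- $Z=\mathbb Z_N$ for $A_{N-1}$, for $D_n$ with $n$ odd ($N=4$), for $E_6$ ($N=3$) and for $E_7$ ($N=2$). The twist, when it exists, acts as $-1$. The pairing is $zz'/N$ up to a unit, which does not affect isotropy.
- $Z=\mathbb Z_2\times\mathbb Z_2$ for $D_n$ with $n$ even. The twist exchanges the two spinor classes. Put $\theta=n/2 \bmod 2$. Each spinor class pairs to $\theta/2$ with itself and to $(1-\theta)/2$ with the other.

For $E_8$ there is only one phase. According to [8],

$$D=H_1(\Sigma^\circ;Z_\rho)\,/\,\langle\text{cycles supported on small loops around the punctures}\rangle,\tag{3.1}$$

with the pairing induced by intersection. We exclude the exceptions to this formula noted in [8], namely atypical punctures and the twisted $A_{2n}$ theory on an unpunctured torus.

The dualities are the mapping classes that preserve $\rho$ and the types of the punctures. For $\rho\neq0$ they act through their lifts to $\tilde\Sigma$. We call $\Gamma$ the resulting group of transformations of the charges. Untwisted punctures do not affect (3.1). They do not affect $\Gamma$ either, since after any diffeomorphism they can be dragged back to their original position and sheet. We fill them in from now on.

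Until section 5 we assume that $k\geq1$ or $\rho=0$. For $k\ge1$, choose a disc $\Delta$ containing the $P_j$ such that $\rho$ is trivial on $\Sigma'=\Sigma\setminus\Delta$. This is possible because any twist outside a given disc is dual to a simple closed curve, and dragging $P_1$ along that curve removes it.

Let $\alpha_i,\beta_i$ be a standard basis of $H=H_1(\Sigma';\mathbb Z)$. Let $\gamma_j$ be a loop around $P_j$, and $\delta_j\subset\Delta$ a circle enclosing $P_j$ and $P_{j+1}$.

**Cyclic centre.** The surface $\Sigma^\circ$ retracts onto the bouquet of the $\alpha_i,\beta_i$ and $\gamma_1,\dots,\gamma_{2k-1}$. With integer coefficients twisted by the sign, the boundary of each $\gamma_j$ is twice the base point, and $\delta_j=\pm(\gamma_j-\gamma_{j+1})$. Hence

$$\Lambda:=H_1(\Sigma^\circ;\mathbb Z_\rho)=H\oplus R,\qquad R=\langle\delta_1,\dots,\delta_{2k-2}\rangle .\tag{3.2}$$

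Consecutive circles cross twice, with opposite orientations and opposite signs of the coefficient. We can therefore take $\delta_j\cdot\delta_{j+1}=2$, and the other circles are disjoint. With half of this form, $R$ is the unimodular homology lattice of the hyperelliptic curve with $2k$ branch points. The dual lattice of $\Lambda$ is $\Lambda^\#=H\oplus\frac12R$.

For odd $N$, the homology with $\mathbb Z_N$ coefficients is $\Lambda/N\Lambda$. For even $N$ there is one more cycle, $\frac N2\gamma_1$. The classes $\frac N2\gamma_j$ removed in (3.1) generate this cycle together with $\frac N2R$. Thus

$$D=H/NH\oplus R/N'R,\qquad N'=N/\gcd(N,2),\tag{3.3}$$

with pairing $x\cdot y/N$. This agrees with [8], and with (2.2) for $N=4$, $g=1$, $k=r$. We identify a phase with its preimage $L\subset\Lambda$.

The codes enter through the space

$$\mathcal E=2\Lambda^\#/2\Lambda=R/2R .\tag{3.4}$$

Reduction mod 2 sends $\delta_j$ to $\gamma_j+\gamma_{j+1}\in H_1(\Sigma^\circ;\mathbb F_2)$. This identifies $\mathcal E$ with the words of even weight in $\mathbb F_2^{2k}$, modulo the all-one word, as in Arnol'd's description of hyperelliptic curves (see [15]). Half the intersection form becomes the scalar product of words.

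The identification is natural, so a duality acts on $\mathcal E$ by permuting coordinates. The isotropic subspaces of $\mathcal E$ are the self-orthogonal codes containing the all-one word. The Lagrangian subspaces are the self-dual codes.

**Centre $\mathbb Z_2\times\mathbb Z_2$.** The twist now permutes a basis of $Z$, so $D=H_1(\tilde\Sigma;\mathbb F_2)$. Dropping the factor $\frac12$, the pairing is $X\cdot X'$ for $\theta=1$ and $X\cdot\sigma X'$ for $\theta=0$.

The cover consists of two copies of $\Sigma'$ glued to the double cover of $\Delta$. Let $\bar H=H/2H$ be the homology of the first copy, and put $\epsilon=1+\sigma$. The lifts of the $\delta_j$ span a copy of $\mathcal E$ on which $\sigma$ acts trivially. Each charge has a unique expression $X=x+\epsilon y+z$ with $x,y\in\bar H$ and $z\in\mathcal E$, and

$$\langle X,X'\rangle=\theta\,x\cdot x'+x\cdot y'+y\cdot x'+z\cdot z'.\tag{3.5}$$

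The subspace $I=\epsilon D$ is isotropic and invariant under $\Gamma$, and

$$I^\perp=\ker\epsilon,\qquad D/I^\perp\simeq\bar H,\qquad I^\perp/I\simeq\mathcal E .\tag{3.6}$$

Both isomorphisms are natural. The first is induced by $\pi$. The second assigns to a word the preimage of any system of arcs whose boundary is the support of the word.

In the untwisted case all these formulas hold with $R=0$ and $\mathcal E=0$.

## 4 S-duality

**The duality group for cyclic centre.** Let $c$ be a simple closed curve with trivial twist. The Dehn twist along $c$ is a duality, and it acts on $\Lambda$ by $T_cx=x+(x\cdot c)c$. If $u$ and $v$ are disjoint curves of this kind, their band sum is a third one, of class $u\pm v$. Hence $\Gamma$ contains the Eichler transformation

$$E_{u,v}=T_{u+v}T_u^{-1}T_v^{-1}:\quad x\mapsto x+(x\cdot u)v+(x\cdot v)u .\tag{4.1}$$

Fix a handle with $\alpha\cdot\beta=1$, and let $\Lambda'$ be its orthogonal complement in $\Lambda$. This complement has a basis of curves disjoint from the handle. For $u\in\{\alpha,\beta\}$ and $v,v'\in\Lambda'$ one has

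$$E_{u,v}E_{u,v'}=E_{u,v+v'}T_u^{\,v'\cdot v}.$$

So $\Gamma$ contains $E_{\alpha,v}$ and $E_{\beta,v}$ for every $v\in\Lambda'$, as well as $SL(2,\mathbb Z)=\langle T_\alpha,T_\beta\rangle$. All these elements act trivially on $\mathcal E$.

We use them to reduce an arbitrary $M\in Sp(\Lambda)$, by Eichler's version of the Euclidean algorithm. The vector $x=M\beta$ satisfies $x\cdot\Lambda=\mathbb Z$. With $SL(2,\mathbb Z)$ we bring it to the form $x=d\beta+v$, with $v\in\Lambda'$. Choose $w\in\Lambda'$ such that $v\cdot w$ generates the ideal $v\cdot\Lambda'$. Then $\gcd(d,v\cdot w)=1$, and

$$E_{\alpha,w}\,x=(v\cdot w)\alpha+d\beta+(v-dw).$$

A second use of $SL(2,\mathbb Z)$ gives a vector $\beta+v'$, which $E_{\alpha,v'}$ sends to $\beta$.

We may thus assume $M\beta=\beta$. Then $M\alpha=\alpha+m\beta+v''$ with $v''\in\Lambda'$, and $T_\beta^{-m}E_{\beta,-v''}$ returns this vector to $\alpha$ while fixing $\beta$. Repeating the argument for each handle reduces $M$ to an element of $Sp(R)$ with the same action on $\mathcal E$.

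Suppose that this action is that of a permutation in $W$. Composing with a braid in $\Delta$, we can make it trivial. A'Campo's theorem [14] (see also [15, Theorem 3.3]) states that the pure braid group acts on the homology $R$ of the hyperelliptic curve as the whole kernel of $Sp(R)\to Sp(R/2R)$. Hence $M\in\Gamma$. The converse was shown in section 3, so

$$\Gamma=\{M\in Sp(\Lambda):\ M\text{ acts on }\mathcal E\text{ as an element of }W\}.\tag{4.2}$$

For related monodromy results see [16] on groups generated by transvections and [17] on unbranched abelian covers.

**The orbits for cyclic centre.** Let $\Lambda_p$ and $L_p$ denote $p$-adic completions. By strong approximation [18, Theorem 7.12], $Sp(\Lambda)$ is dense in $\prod_pSp(\Lambda_p)$. The condition in (4.2) is open and involves only $p=2$. An orbit of phases is therefore a product of orbits, one for each prime power $p^\mu$ exactly dividing $N$.

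At such a prime, (3.3) shows that the $p$-part of $D$ is $\Lambda_p/p^\mu\Lambda_p^\#$, and maximal isotropy reads $L_p=p^\mu L_p^\#$. By appendix A, $\Lambda_p$ and $L_p$ split simultaneously into orthogonal planes $\langle e,f\rangle$ of two kinds:

$$\begin{aligned}
&\text{I:}&& e\cdot f=1,&& L_p\cap\langle e,f\rangle=\langle p^se,\ p^{\mu-s}f\rangle,&&0\le2s\le\mu,\\
&\text{II:}&& e\cdot f=p,&& L_p\cap\langle e,f\rangle=\langle p^se,\ p^{\mu-1-s}f\rangle,&&0\le2s\le\mu-1 .
\end{aligned}\tag{4.3}$$

The multisets of exponents $s$ of the two kinds are complete invariants under $Sp(\Lambda_p)$. For odd $p$ all the planes are of kind I, and there is nothing more to do.

For $p=2$ and $\mu=\nu$ there are $g$ planes of kind I and $k-1$ of kind II. The group $\Gamma$ sees more than their exponents. Define

$$C_j(L)=\text{image of }\ 2^{1-j}L_2\cap2\Lambda_2^\#\ \text{ in }\mathcal E .\tag{4.4}$$

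Only planes of kind II contribute. For a basis vector $u$ of such a plane, let $s(u)$ be the exponent with which it appears in (4.3). Then $C_j$ is spanned by the $u$ with $s(u)<j$, so that

$$C_j\subseteq C_{j+1},\qquad C_j^\perp=C_{\nu-j}.$$

The whole filtration is determined by the chain of codes $C_1\subseteq\dots\subseteq C_{\lfloor\nu/2\rfloor}$, whose last member is self-dual when $\nu$ is even. The dimensions of the codes determine the exponents of kind II. Every such chain occurs: choose a symplectic basis of $\mathcal E$ adapted to it, lift the basis to $R_2$, and use (4.3). By (4.2), the chain is a duality invariant up to $W$.

Conversely, let $L$ and $L'$ have the same exponents of kind I and $W$-equivalent chains. After a duality their chains are equal. Then $ML_2=L_2'$ for some $M\in Sp(\Lambda_2)$, and the action of $M$ on $\mathcal E$ preserves the chain.

Apply the lifting property of appendix A to the sum of the planes of kind II, with half the intersection form. It gives an isometry $M_0$ that preserves $L_2$ and acts on $\mathcal E$ as $M$ does. Then $MM_0^{-1}$ maps $L_2$ to $L'_2$ and acts trivially on $\mathcal E$, so it lies in the closure of $\Gamma$. We have proved the following.

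*For cyclic centre and $k\geq1$, two phases are dual if and only if they have the same exponents of kind I at every prime and their chains of codes are related by $W$. The number of orbits is*

$$d_{g+k-1}(N_o)\;d_g(2^\nu)\;K_\nu(W).\tag{4.5}$$

The untwisted theory has the same $\Lambda$ and $\Gamma$ as the case $k=1$, and so has $d_g(N)$ orbits.

**The orbits for centre $\mathbb Z_2\times\mathbb Z_2$.** By (3.6), a phase $L$ determines two subspaces,

$$A=\text{image of }L\text{ in }\bar H,\qquad C=\text{image of }L\cap I^\perp\text{ in }\mathcal E .\tag{4.6}$$

Since $L=L^\perp$, the code $C$ is self-dual and $L\cap I=\epsilon A^\perp$.

For $k\ge1$, the group $\Gamma$ contains the following transformations.

1. Mapping classes of $\Sigma'$ act as $Sp(\bar H)$ on both sheets, and trivially on $\mathcal E$.
2. Braids act as $W$ on $\mathcal E$, and trivially on the sheets.
3. Let $u$ be one of the $\alpha_i,\beta_i$. The band sum of $u$ and $\delta_j$ has lifts $u+\delta_j$ and $\sigma u+\delta_j$. The twist along it, composed with the inverse twist along $u$, acts as $E_{\epsilon u,\delta_j}$. This leaves $x$ unchanged and shifts $z$ by $(x\cdot u)\delta_j$.
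4. Each nonzero $u\in\bar H$ is represented by a simple curve. Its band sum with $\gamma_1$ has nontrivial twist and a connected preimage of class $\epsilon u$. The square of the Dehn twist lifts to $T_{\epsilon u}$, which shifts $y$ by $(x\cdot u)u$.

Choose a linear section $A\to L$. Products of the third transformations shift $z$ by an arbitrary linear function of $x$, so we can arrange that the section has no component in $\mathcal E$.

Now take $z+\epsilon y\in L$ with $z\in C$. Orthogonality to the section gives $y\in A^\perp$, hence $\epsilon y\in L$ and $z\in L$. The phase has become $C\oplus L(A,B)$, where

$$L(A,B)=\{x+\epsilon y:\ x\in A,\ \ y\cdot x'=B(x,x')\ \text{ for all }x'\in A\}\tag{4.7}$$

for a bilinear form $B$ on $A$. By (3.5), isotropy is equivalent to

$$B(x,x')+B(x',x)=\theta\,x\cdot x'.\tag{4.8}$$

Two solutions of (4.8) differ by a symmetric form. The fourth transformation adds $(x\cdot u)(x'\cdot u)$ to $B$, and these forms span all symmetric forms on $A$. So all phases with the same $A$ and $C$ are dual.

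The first two transformations move $A$ and $C$ independently. By Witt's theorem, a subspace $A\subset\bar H$ is classified by the rank $2i$ of the intersection form on it and by the dimension $i'$ of its radical. The only constraint is $i+i'\le g$. We conclude:

*For $D_n$ with $n$ even and $k\ge1$, a complete invariant of a phase is the pair $(i,i')$ together with the $W$-class of the self-dual code $C$. The number of orbits is*

$$\binom{g+2}{2}K_2(W).\tag{4.9}$$

Without a twist, every phase has the form (4.7) and $\Gamma=Sp(\bar H)$. By Witt's theorem, the orbits are then the isomorphism classes of $\mathbb F_2$-spaces $A$ carrying an alternating form with $i+i'\le g$ and a bilinear form $B$ obeying (4.8). For $\theta=1$ these are congruence classes of a single bilinear form. For $\theta=0$ they are classes of pairs of an alternating and a symmetric form.

## 5 Closed twist lines

It remains to treat $k=0$ with $\rho\ne0$. Now $\Sigma$ is the union of an untwisted surface $\Sigma'$ of genus $h=g-1$, with homology $H$, and a handle with cycles $a$ and $b$. The twist line runs along $b$ and crosses $a$ once.

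**Cyclic centre.** In the twisted cell complex, up to signs, the boundary of $a$ is twice the base point and the boundary of $\Sigma$ is $2b$. For odd $N$ this leaves $D=H/NH$, on which $\Gamma$ acts as $Sp(H)$. There are $d_h(N)$ orbits. For even $N$,

$$D=H/NH\oplus\langle a',b\rangle,\qquad a'=\tfrac N2a,\tag{5.1}$$

where $a'$ and $b$ have order two and pair to $\frac12$.

The class $b$ generates the torsion of the integral twisted homology, and $b^\perp$ is the image of that homology in $D$. A duality therefore fixes $b$ and acts on $b^\perp/\langle b\rangle$ through $Sp(H)$. After composing with a mapping class of $\Sigma'$, it is an isometry of the form

$$x\mapsto x+(x\cdot u)b,\qquad a'\mapsto a'+\tfrac N2u+\eta_0\, b,\tag{5.2}$$

with $x\in H/NH$, $u\in H/2H$ and $\eta_0\in\mathbb F_2$.

The transformations $E_{u,b}$ and their products realize every $u$. If $N\equiv2\pmod4$, the twist $T_b$ changes $\eta_0$. If $4\mid N$, then $\eta_0=0$, because the image $\langle a'\rangle\oplus\frac N2H/NH$ of $H_1(\Sigma;\mathbb F_2)$ is invariant. This determines $\Gamma$. The orbits again factor over primes, and we may take $N=2^\nu$.

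The image of $L\cap b^\perp$ in $H/NH$ is a phase $L'$. We regard it as a lattice in $H_2$, with $h$ planes of kind I and exponents $s_1,\dots,s_h$. If $b\in L$, then $L=L'\oplus\langle b\rangle$ and these exponents are the only invariants. Otherwise $L$ is generated by

$$a'+v+\eta\, b\qquad\text{and}\qquad x+\phi(x)b,\quad x\in L',\quad \phi(x)=\tfrac2N\,v\cdot x \bmod 2 .$$

Here $\eta\in\mathbb F_2$ and $2v\in L'$. Every such pair $(v,\eta)$ occurs, and the only redundancy is $(v,\eta)\sim(v+x,\eta+\phi(x))$ for $x\in L'$.

Let $j\le\nu$ be the largest integer such that $v$ can be chosen in $2^{j-1}H_2$. By (5.2), $j$ is a duality invariant. If $j=\nu$, then (5.2) lets us set $v=0$.

Suppose $j<\nu$. Filter $L'/2L'$ by the spans $F_t$ of the basis vectors in (4.3) with exponent at least $t$. Then $2v\in F_j\setminus F_{j+1}$, so $j$ equals some $s_i$ or some $\nu-s_i$, and every such value with $0<j<\nu$ occurs.

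Any vector of $F_j\setminus F_{j+1}$ can be completed to a symplectic basis adapted to the flag, so the stabilizer of the flag is transitive on these vectors. By the lifting property of appendix A we may take $v=2^{j-1}u$, where $u$ is a basis vector of $H_2$ with exponent $j$. Let $u^*$ be its symplectic partner. Only $\eta$ remains, and there are two cases.

- If $j<\nu$ and $2j\le\nu+1$, the transvection $u\mapsto u+2^{\nu+1-2j}u^*$ preserves $H_2$ and $L'$. It shifts $v$ by $x=2^{\nu-j}u^*$, for which $\phi(x)=1$. The two values of $\eta$ are therefore dual. For $j=\nu=1$ they are exchanged by $T_b$.
- If $2j>\nu+1$, then $j\geq2$ and $\phi$ vanishes on $L'\cap2^{j-1}H_2$. So $\eta$ is the same for all representatives $v\in2^{j-1}H_2$. It is unchanged by $Sp(H)$, and also by (5.2), since $\eta_0=0$ and $v$ is even. The two values of $\eta$ are not dual.

For $\nu=1$ this gives two orbits. For $\nu\ge2$, put $m=\lfloor\nu/2\rfloor$. Each multiset of exponents gives three orbits, from $b\in L$ and from $j=\nu$. Each distinct positive value $s$ in the multiset adds three, two or one more, according as $2s<\nu-1$, $2s=\nu-1$ or $2s=\nu$. These numbers add up to $\nu+m-2$ as $s$ runs from $1$ to $m$.

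*With closed twist lines and cyclic centre there are $d_h(N_o)\,\kappa_h(\nu)$ orbits, where $\kappa_h(0)=1$, $\kappa_h(1)=2$ and*

$$\kappa_h(\nu)=3\binom{m+h}{h}+(\nu+m-2)\binom{m+h-1}{h-1},\qquad\nu\ge2 .\tag{5.3}$$

The second term is absent for $h=0$.

**Centre $\mathbb Z_2\times\mathbb Z_2$.** Equations (3.5) and (3.6) hold with $\mathcal E$ replaced by the plane spanned by $\tilde a=\pi^{-1}(a)$ and a lift $\tilde b$ of $b$. The code $C$ becomes a line in this plane.

Since $\sigma$ now acts freely, there is an additional invariant, the quadratic form of Browder and Livesay [19]. Represent $X$ by an embedded multicurve $c$ transverse to $\sigma c$, and set

$$Q(X)=\tfrac12\,|c\cap\sigma c| \bmod 2.$$

This is well defined. Two representatives cobound a generic surface $S\subset\tilde\Sigma\times[0,1]$, and the compact one-manifold $(S\cap\sigma S)/\sigma$ has an even number of endpoints. By construction $Q$ is invariant under $\Gamma$.

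Counting the crossings of a union gives $Q(X+X')=Q(X)+Q(X')+X\cdot\sigma X'$. The form vanishes on lifts of simple curves with trivial twist. Also $Q(\tilde a)=1$, since $\tilde a$ can be perturbed to meet its image in two points. Thus

$$Q(x+\epsilon y+z_1\tilde a+z_2\tilde b)=x\cdot y+z_1+z_1z_2 .\tag{5.4}$$

As in section 4, $\Gamma$ contains $Sp(\bar H)$ and the $E_{\epsilon u,\tilde b}$ for basis vectors $u$. It also contains $T_{\tilde a+\epsilon u}$ for every $u\in\bar H$, obtained by squaring the twist along a simple curve of class $a+u$.

The maps $E_{\epsilon u,\tilde b}$ and $T_{\tilde a+\epsilon u}T_{\tilde a}$ shift $z$ by $(x\cdot u)\tilde b$ and $(x\cdot u)\tilde a$ respectively. So every phase is again dual to some $C\oplus L(A,B)$. The form $Q$ distinguishes $C=\langle\tilde a\rangle$ from the other two lines, and these two are exchanged by $T_{\tilde a}$.

If $C=\langle\tilde a\rangle$, then $T_{\tilde a+\epsilon u}T_{\tilde a}$ adds $(x\cdot u)(x'\cdot u)$ to $B$. All $B$ are equivalent, and there is one orbit for each pair $(i,i')$ with $i+i'\le h$.

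If $C=\langle\tilde b\rangle$, then $Q$ vanishes on $L\cap I^\perp$. Its restriction to $L$ descends to the function $q(x)=B(x,x)$ on $A$, which is thus an invariant up to $Sp(\bar H)$. Nothing else survives, because

$$T_{\tilde a+\epsilon u+\epsilon u'}\,T_{\tilde a+\epsilon u}\,T_{\tilde a+\epsilon u'}\,T_{\tilde a}=E_{\epsilon u,\epsilon u'},$$

and these transformations change $B$ by an arbitrary alternating form.

By (4.8), $q$ is linear for $\theta=0$ and is a quadratic refinement of the intersection form for $\theta=1$. In either case the functions that are nonzero on the radical form one class, which exists when $i'\geq1$. Those that vanish on the radical form one class if $i=0$ and two if $i\ge1$. The two are distinguished by whether $q=0$ for $\theta=0$, and by the Arf invariant for $\theta=1$. Summing over $(i,i')$:

*For $D_n$ with $n$ even and closed twist lines, the number of orbits is*

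$$2\binom{h+2}{2}+2\binom{h+1}{2}=2g^2 .\tag{5.5}$$

As a check, the twisted $D_n$ theory on a torus is $\mathcal N=4$ super Yang–Mills theory with algebra $\mathfrak{sp}(n-1)$, dual to $\mathfrak{so}(2n-1)$. Equations (5.3) and (5.5) give three orbits for odd $n$ and two for even $n$, in agreement with the field theory analysis of [2].

## 6 Example: the quiver $(\mathfrak{so}(2n)\oplus\mathfrak{sp}(n-1))^r$

For the necklace (2.1) we have $g=1$, $k=r$ and $W=\mathfrak S_{2r}$. Hence $K_2(W)$ is the number $c_r$ of inequivalent binary self-dual codes of length $2r$. Equation (4.5) with $N=4$ gives $2c_r$ orbits for odd $n$, and (4.9) gives $3c_r$ orbits for even $n$. With the known values of $c_r$ [20]:

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $c_r$ | 1 | 1 | 1 | 2 | 2 | 3 | 4 | 7 | 9 | 16 |
| orbits, $n$ odd | 2 | 2 | 2 | 4 | 4 | 6 | 8 | 14 | 18 | 32 |
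| orbits, $n$ even | 3 | 3 | 3 | 6 | 6 | 9 | 12 | 21 | 27 | 48 |

There are $\prod_{i=1}^{r-1}(2^i+1)$ self-dual codes of length $2r$ [20], and each class has at most $(2r)!$ members. This gives the growth rate quoted in the introduction.

The phase with simply connected gauge group consists of the Wilson lines. The difference of two neighbouring spinor lines is the circle around the two punctures adjacent to a symplectic node. The code of this phase is therefore $\{00,11\}^r$.

The first other code appears at $r=4$. The 135 self-dual codes of length 8 are 105 permutations of $\{00,11\}^4$ and 30 permutations of the extended Hamming code.

Take $n$ even. For given $A$ of dimension $d$ and given $C$, a phase is specified by a linear map $A\to\mathcal E/C$ and a solution of (4.8). This gives $2^{d(r-1)+d(d+1)/2}$ phases. For $r=4$ the six orbits have the following sizes.

| | $\dim A=0$ | $\dim A=1$ | $\dim A=2$ |
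|---|---|---|---|
| $\{00,11\}^4$ | 105 | 5040 | 53760 |
| Hamming | 30 | 1440 | 15360 |

They add up to $75735=\prod_{i=1}^5(2^i+1)$, the number of Lagrangian subspaces of $\mathbb F_2^{10}$. The simply connected theory lies in the orbit of size 5040. All 75735 phases have the same one-form symmetry $\mathbb Z_2^5$, so this symmetry does not distinguish the orbits.

## 7 Further directions

We have classified the phases of regular class S theories with $\mathbb Z_2$ twists up to the action of the mapping class group. Untwisted punctures play no role, as found in [3] for the necklace. Twisted punctures contribute binary codes when the algebra is $D_n$, or $A_{N-1}$ with $4\mid N$, and these codes can only be permuted by dualities.

The remaining regular theories are those of type $D_4$ with $\mathbb Z_3$ or $\mathfrak S_3$ twists. Their defect groups are known [8]. A classification would require the analogue of (4.2) for triple covers, which we have not determined.

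Our count refers to geometric dualities. In a theory with further dualities some orbits may be identified, and the invariants found here give a way to decide which.

Finally, at a coupling fixed by a duality, a phase that is not fixed gives rise to a non-invertible symmetry [9, 10]. A duality that fixes a phase must act as an automorphism of its codes. It would be interesting to use this condition to identify the intrinsically non-invertible symmetries of twisted theories.

## A A normal form for the lattices

The normal form below is a version of the elementary divisor theorem for alternating forms (compare [21]). We include the proof because $\Lambda$ is not unimodular.

Work over the $p$-adic integers, and suppose that $p\Lambda^\#\subset\Lambda\subset\Lambda^\#$ and $L=p^\mu L^\#\subset\Lambda$. Define a decreasing chain by $\Lambda^{(2j)}=p^j\Lambda$ and $\Lambda^{(2j-1)}=p^j\Lambda^\#$. Then

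$$(\Lambda^{(i)})^\#=\Lambda^{(-1-i)},\qquad \Lambda^{(i)}\cdot\Lambda^{(j)}\subset\big(p^{\lceil(i+j)/2\rceil}\big).\tag{A.1}$$

Let $t\ge0$ be maximal with $L\subset\Lambda^{(t)}$, and pick $x\in L\setminus\Lambda^{(t+1)}$. By (A.1) there is $y_0\in\Lambda^{(-2-t)}$ with $x\cdot y_0=p^{-1}$. Put $y=p^{\mu+1}y_0$. Then

$$y\in\Lambda^{(2\mu-t)}\subset p^\mu(\Lambda^{(t)})^\#\subset L,\qquad x\cdot y=p^\mu .$$

Since $x,y\in\Lambda^{(t)}$, we have $t\le\mu$.

The orthogonal projection onto the plane of $x$ and $y$ is

$$z\mapsto p^{-\mu}\big((z\cdot y)x-(z\cdot x)y\big).$$

It maps $L$ onto $\langle x,y\rangle$. By (A.1), it maps $\Lambda$ into the span of

$$e=p^{-\lfloor t/2\rfloor}x,\qquad f=p^{\lceil t/2\rceil-\mu}y,$$

and both vectors belong to $\Lambda$. The plane therefore splits off from both lattices. It is of kind I for $t=2s$ and of kind II for $t=2s+1$. Induction on the rank proves (4.3).

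The number of planes of kind II is $\frac12\dim\Lambda^\#/\Lambda$. Each plane contributes basis vectors of $L$ at depths $t$ and $2\mu-t$ in the chain. The dimensions of the images of $L\cap\Lambda^{(i)}$ in $L/pL$ therefore determine the multiset of values of $t$, which is thus an invariant. It is complete, since matching the bases gives an isometry.

**Lifting property.** Let $V$ be a unimodular symplectic 2-adic lattice with symplectic basis $\{u\}$, and write $u^*$ for the partner of $u$. Let $V'=\bigoplus\langle 2^{w(u)}u\rangle$, where $w(u)+w(u^*)$ is constant. Then every isometry of $V/2V$ that preserves the subspaces $\langle u: w(u)\le j\rangle$ lifts to an isometry of $V$ that preserves $V'$.

Indeed, the stabilizer of this flag is a parabolic subgroup of a symplectic group over $\mathbb F_2$, so it is generated by its root elements. These are the $T_u$ with $w(u)\le w(u^*)$ and the $E_{u,v}$ with $v\ne u,u^*$ and $w(v)\le w(u^*)$. The same formulas define isometries of $V$, and the inequalities say exactly that they preserve $V'$.

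In section 4 we use this with $w=s$. In section 5 we use it with $V=L'$, $V'=H_2$ and $w$ equal to minus the exponent.
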